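\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}

\title{Arithmetic complexity may drop over the algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every field that is not algebraically closed, allowing algebraic constants reduces the circuit size or the formula size of explicit polynomials by an unbounded factor. For circuits over an imperfect field the size can drop from quadratic to linear.
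\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a field with algebraic closure $\Kb$, and let $f$ be a polynomial over $K$. An arithmetic circuit over $K$ builds $f$ from variables and elements of $K$ by addition and multiplication gates with two inputs each. It is a formula if its underlying graph is a tree. Following \cite[\S2.1]{Bur24}, write $L_K(f)$ and $E_K(f)$ for the least number of operations in a circuit and in a formula for $f$. Extra constants can only help, so
\begin{equation}\label{trivial}
L_{\Kb}(f)\le L_K(f),\qquad E_{\Kb}(f)\le E_K(f),
\end{equation}
and by the Nullstellensatz no field does better than $\Kb$.

In \cite{HY11}, Hrube\v{s} and Yehudayoff asked whether a polynomial can be easier to compute over an extension of its ground field. They showed that noncommutative extension rings help enormously, that commutative ones never help when $K=\Kb$, and that extensions of small degree do not help much. This leaves open whether the two sides of (\ref{trivial}) can have different orders of magnitude. Constant factors are known to occur for bilinear complexity \cite{Win77} and for matrix rigidity \cite{BK21}. Unbounded factors can be read off from lower bounds for restricted measures, such as the number of additions over $\R$ \cite{BC76} or depth three over finite fields \cite{GR00}. For formulas over $\F_2$ one follows from the Boolean bound of \cite{FMP82} (see Remark \ref{F2}). We know of no earlier unbounded gap for unrestricted circuit size over any field, nor for unrestricted formula size over an infinite field. We construct both, and they cover every $K\ne\Kb$.

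A field that is not algebraically closed is imperfect or has a proper finite separable extension. In the first case let $p$ be the characteristic, fix $t\in K\smallsetminus K^p$, and for a power $q$ of $p$ put
\[
P_{n,q}:=x_0^q+tx_1^q+\dots+t^{n-1}x_{n-1}^q.
\]
In the second case fix a separable irreducible polynomial over $K$ of degree $D\ge2$, with roots $\alpha=\alpha_1,\dots,\alpha_D\in\Kb$, and put
\[
T_n:=\sum_{i=1}^D\,(x_1+\alpha_i)(x_2+\alpha_i)\cdots(x_n+\alpha_i)\in K[x_1,\dots,x_n].
\]
For example, over $\Q$ or $\R$ we can take twice the real part of $\prod_j(x_j+\sqrt{-1})$. All logarithms are to base $2$.

\begin{theorem}\label{main}
Let $K$ be a field.
\begin{enumerate}[label=(\roman*)]
\item If $K$ is imperfect, $n\ge 2$ and $q\ge n^{16}$, then
\[
L_{\Kb}(P_{n,q})\le 2n+2\log q,\qquad L_K(P_{n,q})\ge\tfrac12\,n\log q.
\]
\item If $K$ is not separably closed, then as $n\to\infty$
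\[
E_{\Kb}(T_n)\le 2Dn,\qquad E_K(T_n)\ge\Big(\frac18-o(1)\Big)\frac{n\log n}{\log\log n}.
\]
\end{enumerate}
Consequently, both inequalities in (\ref{trivial}) can be reversed up to a constant factor if and only if $K$ is algebraically closed.
\end{theorem}

The lower bound in (i) has the right order, by repeated squaring. Up to a factor $2$ it remains true when divisions are allowed. For $q$ close to $n^{16}$ the two sizes are $\Theta(n)$ and $\Theta(n\log n)$, and for $q$ close to $2^n$ they are $\Theta(n)$ and $\Theta(n^2)$. This happens already over $\F_p(t)$.

In other models there are quadratic gaps in small degree, and also over $\Q$. An algebraic branching program is an expression $f=M_1\cdots M_\ell$, where $M_a$ is a $w_{a-1}\times w_a$ matrix of polynomials of degree at most $1$ and $w_0=w_\ell=1$. Its size is $\sum_a w_a$, and it is homogeneous if all entries are linear forms. A circuit is homogeneous if each gate computes a homogeneous polynomial. A multiplication is nonscalar if neither input is constant. The determinantal complexity of $f$ is the least size of a square matrix of polynomials of degree at most $1$ with determinant $f$.

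\begin{theorem}\label{second}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $K=\F_p(t_1,t_2,\dots)$ and $n=q+1$, where $q$ is a power of $p$. Then $\sum_{j=1}^nt_jx_j^q$ has a branching program of size $n$ over $\Kb$, and requires size $\Omega(n^2)$ over $K$.
\item Let $N$ be the norm form of a cyclic extension of $\Q$ of odd prime degree $n$. The smallest homogeneous branching program for $N$ has size $n+1$ over $\overline{\Q}$ and $n^2-n+2$ over $\Q$. Homogeneous circuits for $N$ need at most $n-1$ nonscalar multiplications over $\overline{\Q}$ and $\Theta(n\log n)$ over $\Q$.
\item The reduced norm of a central division algebra of degree $n$ over $\Q$ has determinantal complexity $n$ over $\overline{\Q}$ and at least $n^2$ over $\Q$.
\end{enumerate}
\end{theorem}

We do not obtain a gap for unrestricted circuits over a perfect field, nor a superpolynomial gap in size. Section \ref{choice} isolates the properties of our polynomials that depend on the ground field. Section \ref{lower} turns them into lower bounds. Section \ref{disc} interprets the results in terms of rational points and lists what remains open.

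\section{The choice of polynomials}\label{choice}

A lower bound proved by geometry over $\Kb$ cannot distinguish the two sides of (\ref{trivial}), so each of our arguments needs an input that fails over $\Kb$. We state these inputs first. The first one says that $P_{n,q}$ has an infinitesimal conjugate from which all the powers $x_j^q$ can be recovered.

\begin{lemma}\label{jet}
Let $t\in K\smallsetminus K^p$ and $x=(x_0,\dots,x_{n-1})$. There is a ring homomorphism
\[
h:K(x)\longrightarrow K(x)[\eps]/(\eps^n)
\]
which is the identity modulo $\eps$, maps $K$ into $K[\eps]/(\eps^n)$, fixes each $x_j$, and sends $t$ to $t+\eps$. Each $x_j^q$ is a $K$-linear combination of the coefficients of $1,\eps,\dots,\eps^{n-1}$ in $h(P_{n,q})$.
\end{lemma}

The next two lemmas concern $T_n$.

\begin{lemma}\label{survive}
Let $F\supset\Kb$ be a field and $Y$ a set of at least $D$ of the variables. Substitute elements of $F\smallsetminus\{-\alpha\}$ for all other variables of $T_n$. The resulting element of $F[Y]$ has a monomial involving at least $|Y|-D+1$ variables.
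\end{lemma}

\begin{lemma}\label{avoid}
Let $W$ be a set of variables and $y$ another variable. If $A\in K[W,y]$ has positive degree in $y$, then $A$ has a root $y=\rho$ in an algebraic closure of $K(W)$ with $\rho\ne-\alpha$.
\end{lemma}

The last one concerns the norm form.

\begin{lemma}\label{index}
Let $L/K$ be a Galois extension of prime degree $n$, and let $N\in K[x_1,\dots,x_n]$ be its norm form in some basis. If $N$ lies in the ideal generated by forms $g_1,\dots,g_w$ over $K$ with degrees between $1$ and $n-1$, then $w\ge n$.
\end{lemma}

Lemmas \ref{survive} and \ref{avoid} will let us make a subformula vanish while $T_n$ keeps a monomial in nearly all remaining variables. Diagonal forms in characteristic $p$ and norm forms are familiar examples of polynomials whose strength drops over $\Kb$; see \cite{BDS24}, \cite{BDLZ25} for that topic. Differentiating the coefficients to get around imperfection is also used there, by Erman, Sam and Snowden \cite{ESS21}. Lemma \ref{index} rests on a classical consequence of B\'ezout's theorem (compare \cite[Ch.~4]{Pfi95}), whose short proof we include.

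\begin{proof}[Proof of Lemma \ref{jet}]
The element $t$ is transcendental over $\F_p$, because finite fields are perfect. So $t\mapsto t+\eps$ defines a homomorphism $\F_p(t)\to K[\eps]/(\eps^n)$. The polynomial $X^p-t$ is irreducible over $K$, so $K$ is linearly disjoint from $\F_p(t)^{1/p}=\F_p(t^{1/p})$ over $\F_p(t)$. By MacLane's criterion $K/\F_p(t)$ is separable, and separable field extensions are formally smooth \cite[Thms.~26.4 and 26.9]{Mat86}. Hence the identity of $K$ lifts to a homomorphism $K\to K[\eps]/(\eps^n)$ with $t\mapsto t+\eps$. Extend it to $K[x]$ by fixing the variables. Non-zero polynomials go to units of $K(x)[\eps]/(\eps^n)$, so it extends to $K(x)$.

For $0\le k\le n-1$, the coefficient of $\eps^k$ in $h(P_{n,q})=\sum_j(t+\eps)^jx_j^q$ is
\[
x_k^q+\sum_{j>k}\binom jk t^{j-k}x_j^q.
\]
These $n$ expressions are unitriangular in the $x_j^q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{survive}]
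The result is $\sum_ic_i\prod_{y\in Y}(y+\alpha_i)$ with $c_i\in F$ and $c_1\ne0$. A product of $|Y|-e$ distinct variables has coefficient $\sum_ic_i\alpha_i^e$. The $\alpha_i$ are distinct, so by Vandermonde this is non-zero for some $0\le e\le D-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avoid}]
If $-\alpha$ is not a root, any root will do. Otherwise expand $A$ in the monomials in $W$. Each coefficient lies in $K[y]$ and vanishes at $-\alpha$, hence also at $-\alpha_2$. Take $\rho=-\alpha_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{index}]
Suppose $w\le n-1$. Call an integral closed subscheme of $\mathbb P^{n-1}_K$ \emph{good} if its degree is prime to $n$. Let $V$ be good of positive dimension, and let $g$ be a form of degree between $1$ and $n-1$ that does not vanish on $V$. The cycle cut out by $g$ on $V$ has degree $\deg V\cdot\deg g$, which is prime to $n$. So one of its components is good.

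Start with $\mathbb P^{n-1}_K$ and apply this to $g_1,\dots,g_w$ in turn, skipping any form that already vanishes. The dimension drops by at most one each time, so we reach a good subscheme on which all the $g_i$ vanish. Cutting further with coordinate hyperplanes gives a good closed point on it. Thus $N$ has a non-trivial zero over a field $K'$ with $[K':K]$ prime to $n$. But $L\otimes_KK'$ is a field and $N$ is its norm form over $K'$, a contradiction.
\end{proof}

\section{Lower bounds}\label{lower}

For circuits we use a more generous model, in which linear operations are free and division is allowed. A \emph{computation of length $s$} over $K$ is a sequence $g_1,\dots,g_s\in K(x)$ in which each term has the form
\begin{equation}\label{step}
g_i=u_iv_i\qquad\text{or}\qquad g_i=1/u_i,
\end{equation}
where $u_i$ and $v_i$ are $K$-linear combinations of $1$, the variables and $g_1,\dots,g_{i-1}$. It computes the $K$-linear combinations of $1$, the variables and $g_1,\dots,g_s$. A circuit with $s$ multiplication gates gives a computation of length $s$, and a division gate would cost two steps. Theorem \ref{main} comes down to two estimates.

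\begin{proposition}\label{circuit}
Let $q>1$ and $n\ge2$. If $P_{n,q}$ has a computation of length $s$ over $K$, then $q^n\le2^s(2sn)^n$.
\end{proposition}

\begin{proposition}\label{formula}
Let $k\ge1$, and consider a formula for $T_n$ over $K$. Let $Y_0$ be a set of variables each labelling at most $k$ leaves. Then $|Y_0|<2D(8k)^{4k}$.
\end{proposition}

The proof of Proposition \ref{formula} is the longer one and comes last. Proposition \ref{circuit} uses B\'ezout's theorem as in Strassen's degree bound \cite{Str73}, and applies it to derivatives as Baur and Strassen do \cite{BS83}. Our derivatives are taken in the constants and have order up to $n-1$. Evaluating them gate by gate would cost a factor of at least $n$, which is the whole gap. We therefore bound only their degree as polynomials in the gate values.

\begin{proof}[Proof of Proposition \ref{circuit}]
We have $s\ge1$ because $q>1$. Let $R_d\subset K(x)$ be the set of values $F(x,g_1,\dots,g_s)$ of polynomials $F$ over $K$ of total degree at most $d$. With $h$ as in Lemma \ref{jet}, write $h(g)=\sum_{k<n}g^{(k)}\eps^k$. We claim that
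\begin{equation}\label{degree}
g_i^{(k)}\in R_{1+2ik}\qquad(1\le i\le s,\ 0\le k<n).
\end{equation}
For $k=0$ this holds since $g_i^{(0)}=g_i$. For $k\ge1$ we use induction on $i$. The map $h$ fixes the variables and sends $K$ into $K[\eps]/(\eps^n)$. So the induction hypothesis gives $u_i^{(a)},v_i^{(a)}\in R_{1+2(i-1)a}$ for all $a$. If $g_i=u_iv_i$, then
\[
g_i^{(k)}=\sum_au_i^{(a)}v_i^{(k-a)}\in R_{2+2(i-1)k}\subset R_{1+2ik}.
\]
If $g_i=1/u_i$, then $h(g_i)=\sum_{m\ge0}(-1)^mg_i^{m+1}(h(u_i)-u_i)^m$. So $g_i^{(k)}$ is a sum of terms $\pm g_i^{m+1}u_i^{(a_1)}\cdots u_i^{(a_m)}$ with all $a_l\ge1$ and $\sum a_l=k$. Such a term lies in $R_{2m+1+2(i-1)k}$, and $m\le k$. This proves (\ref{degree}).

It follows that every coefficient of $h(P_{n,q})$ lies in $R_{1+2s(n-1)}\subset R_{2sn}$. By Lemma \ref{jet} there are polynomials $F_j$ of degree at most $2sn$ with
\begin{equation}\label{powers}
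x_j^q=F_j(x,g_1,\dots,g_s)\qquad(0\le j<n).
\end{equation}

Let $U\subset\Kb^n$ be the non-empty open set on which all the $g_i$ are regular. The map $x\mapsto(x_j^q-x_j)_j$ is finite, and each of its fibers has exactly $q^n$ points. The complement of $U$ has image of dimension less than $n$, so there is a point $b\in\Kb^n$ whose fiber lies in $U$. Regard $u_i,v_i$ as affine functions of $x$ and of new unknowns $y_1,\dots,y_{i-1}$. Consider the following system in $\Kb^{n+s}$, where the first line follows the two cases of (\ref{step}):
\begin{align*}
y_i=u_i(x,y)v_i(x,y)\quad\text{or}\quad y_iu_i(x,y)&=1&&(1\le i\le s),\\
F_j(x,y)-x_j&=b_j&&(0\le j<n).
\end{align*}
For $x\in U$, the first $s$ equations have the unique solution $y_i=g_i(x)$. By (\ref{powers}) the others then say $x_j^q-x_j=b_j$. So the open set $U\times\Kb^s$ contains exactly $q^n$ solutions, and these are isolated. By B\'ezout's inequality \cite[Ex.~12.3.1]{Ful98}, the number of isolated solutions is at most the product of the degrees, hence at most $2^s(2sn)^n$.
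\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Over $\Kb$ we have $P_{n,q}=(\sum_jt^{j/q}x_j)^q$. Horner's rule and repeated squaring give the upper bound. Suppose there were a computation over $K$ of length $s<\frac12n\log q$. Proposition \ref{circuit} would give $q^{1/2}<n^2\log q$. But $q\ge n^{16}\ge2^{16}$ implies $n^2\le q^{1/4}$ and $\log q\le q^{1/4}$, a contradiction.

(ii) The definition of $T_n$ is a formula over $\Kb$ with $2Dn-1$ operations. Take a formula over $K$ with $\lambda$ leaves, hence $\lambda-1$ operations, and put $k=\lceil2\lambda/n\rceil$. At least $n/2$ variables label at most $k$ leaves. So $n<4D(8k)^{4k}$ by Proposition \ref{formula}. Therefore $k\ge(\frac14-o(1))\log n/\log\log n$, and $\lambda\ge(k-1)n/2$ gives the lower bound.

If $K\ne\Kb$, then (i) or (ii) applies and gives an unbounded ratio. If $K=\Kb$ there is nothing to prove.
\end{proof}

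\begin{proof}[Proof of Theorem \ref{second}]
(i) Call the polynomial $f$. Over $\Kb$ it is the $q$-th power of a linear form, which is a branching program of size $q+1=n$. Suppose $f=M_1\cdots M_\ell$ over $K$. The derivation $\delta=\sum_{j\le n}x_j\,\partial/\partial t_j$ of $K[x]$ satisfies $\delta f=\sum_jx_j^n$. By the Leibniz rule, $\delta f$ is the upper right entry of
\[
\prod_{a=1}^{\ell}\begin{pmatrix}M_a&\delta M_a\\0&M_a\end{pmatrix}.
\]
This is a branching program for $\sum_jx_j^n$ of at most twice the size, with entries of degree at most $2$. Chatterjee, Kumar, She and Volk \cite[Thm.~1.2]{CKSV22} proved that if the characteristic does not divide $n$, every branching program for $\sum_{j=1}^nx_j^n$ with entries of degree at most $\Delta$ has size $\Omega(n^2/\Delta)$. Since $p\nmid q+1$, the assertion follows.

(ii) Let $L$ be the cyclic field, $\sigma$ a generator of its Galois group and $b_1,\dots,b_n$ a basis. Put $\xi=\sum_jb_jx_j$ and $N_a=\xi\cdot\sigma\xi\cdots\sigma^{a-1}\xi$, so that $N=N_n$. This factorization gives the statements over $\overline{\Q}$.

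A homogeneous branching program for $N$ has $\ell=n$. As in \cite{Kum19}, we cut it at a layer. For $1\le a\le n-1$, the form $N$ lies in the ideal generated by the $w_a$ entries of $M_1\cdots M_a$, which are forms of degree $a$. Over $\Q$, Lemma \ref{index} gives $w_a\ge n$, so the size is at least $n(n-1)+2$. Computing the $n$ coordinates of $N_a$ in layer $a$ attains this bound.

Now take a homogeneous circuit for $N$ over $\Q$ and an integer $a\ge1$ with $2a\le n-1$. Let $G_a$ be the set of multiplication gates of degree greater than $a$ whose inputs both have degree at most $a$; these are the frontier gates of \cite{VSBR83}. By induction along the circuit, every gate of degree greater than $a$ has its value in the ideal generated by the values of $G_a$. The gates in $G_a$ are nonscalar and have degrees in $(a,2a]$, so $|G_a|\ge n$ by Lemma \ref{index}. The sets $G_1,G_2,G_4,\dots$ are disjoint, which gives at least $n\lfloor\log(n-1)\rfloor$ nonscalar multiplications. Conversely, $N_{a+b}=N_a\cdot\sigma^aN_b$ computes $N$ with at most $2\log n$ multiplications in $L$. Each of these takes $2n-1$ nonscalar multiplications over $\Q$, by interpolation.

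(iii) Over $\overline{\Q}$ the reduced norm $\Nrd$ is the determinant of an $n\times n$ matrix of linear forms, and it has degree $n$. Suppose $\Nrd(x)=\det(A_0+A(x))$ over $\Q$, with $A$ linear and the matrices of size $m<n^2$. Since $\Nrd(0)=0$, there is $0\ne v\in\Q^m$ with $A_0v=0$. The linear map $x\mapsto A(x)v$ from $\Q^{n^2}$ to $\Q^m$ kills some $x\ne0$. Then $\Nrd(x)=0$, which is impossible in a division algebra.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
We restrict the formula to fewer and fewer variables, in the tradition of \cite{HS68} and \cite{FMP82}. Unlike there, the values we substitute are algebraic functions of the discarded variables. The tree stays fixed throughout, with its root at the top.

Let $\Omega\supset\Kb$ be an algebraic closure of $K(x_1,\dots,x_n)$. For a set $W$ of variables, let $F_W$ be the algebraic closure of $K(W)$ in $\Omega$. Consider a partition of the variables into sets $Y,Z,W$ with $Y\cup Z\subset Y_0$ and $Y\neq\emptyset$, together with a map
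\[
\rho:Z\longrightarrow F_W\smallsetminus\{-\alpha\}.
\]
Substituting $\rho(z)$ for each $z\in Z$ gives each node $v$ a value $[v]\in F_W[Y]\subset\Omega$. Call a leaf \emph{dead} if some node on its path to the root has value $0$. We call $(Y,Z,W,\rho)$ a \emph{state} if
\begin{equation}\label{dead}
\text{every variable in $Y$ labels at least $|Z|$ dead leaves.}
\end{equation}
Let $\cB(Y)$ be the set of gates $u$ such that every variable in $Y$ occurs below both children of $u$. This set can only grow when $Y$ shrinks. The \emph{height} of a state is $|Z|+|\cB(Y)|$. A variable in $Y$ labels at most $k$ leaves, and the paths from these leaves to the root merge at no more than $k-1$ gates. Hence $|Z|\le k$ and $|\cB(Y)|\le k-1$, and the height is at most $2k-1$.

We will prove the following claim.
\begin{quote}
\emph{Given a state with $|Y|\ge\max(2D,16k^2)$, there is a state $(Y',Z',W',\rho')$ of greater height with $|Y'|\ge|Y|/(64k^2)$.}
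\end{quote}
If $|Y_0|\ge2D(64k^2)^{2k}$, we can start from $Y=Y_0$, $Z=\emptyset$ and apply the claim $2k$ times. This contradicts the bound on the height, so the claim implies the proposition.

\smallskip
\noindent\emph{Step 1: tracing a monomial.}
By Lemma \ref{survive}, the value of the root has a monomial $\mu$ in $Y$ involving at least $|Y|-D+1$ variables. Assign $\mu$ to the root and move down. At an addition gate, pass the assigned monomial to one child in whose value it occurs. At a multiplication gate, write it as a product of monomials occurring in the values of the two children, and pass these on. Every variable in $\mu$ labels a leaf reached in this way. Choose one such leaf for each variable in $\mu$. The chosen leaves have three properties:
\begin{enumerate}[label=(\alph*)]
\item no chosen leaf is dead;
\item a gate with chosen leaves below both children is a multiplication gate;
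\item if the chosen leaf of $y$ lies in the subtree of $v$, then $[v]$ has positive degree in $y$.
\end{enumerate}

\smallskip
\noindent\emph{Step 2: locating a gate.}
Fix a variable $y_0$ in $\mu$. Let $\cM$ be the set of all leaves labelled by variables in $Z\cup\{y_0\}$, so that $1\le|\cM|\le k(k+1)\le2k^2$. Write $\cM(v)$ for the part of $\cM$ in the subtree of $v$, and call $v$ \emph{clean} if $\cM(v)=\emptyset$. The non-empty sets $\cM(v)$ are pairwise nested or disjoint, so there are fewer than $2|\cM|\le4k^2$ of them.

There are at least $|Y|-D\ge|Y|/2$ chosen leaves other than that of $y_0$. Each of them is clean, while the root is not. So each lies in a unique maximal clean subtree, which has a parent $v$; call $\cM(v)$ the \emph{type} of the leaf. Some set $S$ of at least $|Y|/(8k^2)\ge2$ of these leaves has a single type. The corresponding parents all lie above one leaf of $\cM$, so they lie on a path. Let $u_0$ be the highest of them and $C$ its clean child. The leaves of $S$ outside the subtree of $C$ all lie below the other child of $u_0$.

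We now define a gate $u$ with children $A$ and $B$. If the subtree of $C$ contains at most half of $S$, put $u=u_0$ and $A=C$. Otherwise it contains at least two leaves of $S$. Let $u$ be their lowest common ancestor, and let $B$ be a child of $u$ whose subtree contains at least half of them. In both cases:
\begin{itemize}
\item $A$ is clean, and its subtree contains the chosen leaf of some variable $y$;
\item the subtree of $B$ contains the chosen leaves of a set $Y_1\subset Y\smallsetminus\{y\}$ with $|Y_1|\ge|S|/4\ge|Y|/(32k^2)$.
\end{itemize}
By (b), $u$ is a multiplication gate. Also $u\notin\cB(Y)$, since $y_0$ does not occur in the subtree of $A$.

\smallskip
\noindent\emph{Step 3: the new state.}
Suppose first that at least half of the variables in $Y_1$ occur in the subtree of $A$. Let $Y'$ consist of these, keep $Z$ and $\rho$, and put all other variables in $W'$. The values of the nodes in $\Omega$ do not change, so (\ref{dead}) persists. Now $u\in\cB(Y')$, so the height has increased.

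Otherwise let $Y'$ consist of the variables in $Y_1$ that do not occur in the subtree of $A$. Put $Z'=Z\cup\{y\}$, and put all other variables in $W'$. No variable of $Z\cup Y'$ occurs in the subtree of $A$, and the formula has its constants in $K$. Hence $[A]\in K[W',y]$. By (c) it has positive degree in $y$, so Lemma \ref{avoid} gives a root $\rho'(y)\in F_{W'}\smallsetminus\{-\alpha\}$. Set $\rho'=\rho$ on $Z$.

The new values are the images of the old ones under the substitution $F_{W'}[Y',y]\to F_{W'}[Y']$. So dead leaves stay dead. The value of $A$, and hence that of $u$, becomes $0$. Thus the chosen leaf of each variable in $Y'$ is now dead, and by (a) it was not dead before. This gives (\ref{dead}) for the new data, and the height has again increased.

In both cases $|Y'|\ge|Y_1|/2\ge|Y|/(64k^2)$. This proves the claim and the proposition.
\end{proof}

\begin{remark}\label{F2}
Take $K=\F_2$ and $\alpha$ a primitive cube root of unity. At a point of $\F_2^n$ with $m$ coordinates equal to $1$, the polynomial $T_n$ vanishes exactly when $3$ divides $n+m$. Fischer, Meyer and Paterson \cite{FMP82} showed that counting modulo $3$ needs Boolean formulas of size $\Omega(n\log n)$. So this one case of Theorem \ref{main}(ii) follows from their work, with a slightly better bound. That reduction needs the gates to take finitely many values and does not apply over $\Q$ or $\R$.
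\end{remark}

\section{Discussion}\label{disc}

\subsection{Rational points}
Fix the graph of a circuit and all its labels except the constants. The choices of constants for which it computes $f$ form an affine scheme $X$ over $K$. Then $L_{\Kb}(f)$ is the smallest size at which some such $X$ is non-empty, while $L_K(f)$ is the smallest size at which some $X$ has a rational point. The same holds for formulas. Our theorems exhibit long ranges of sizes in which these schemes have geometric points, but none of them has a rational point.

The obstructions differ. In Theorem \ref{main}(i), the element $t$ is not a $p$-th power in the separable closure of $K$ either, so the lower bound holds there too. A non-empty smooth scheme over a separably closed field has a rational point. Hence the schemes of small circuits for $P_{n,q}$ are nowhere smooth. In Theorem \ref{main}(ii) the obstruction is Galois-theoretic: a polynomial over $K$ cannot vanish at $-\alpha$ without vanishing at its conjugates. In Theorem \ref{second}(ii) it is that every closed point of the hypersurface $N=0$ has degree divisible by $n$.

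\subsection{Circuits over perfect fields}
An extension of degree $D$ can be simulated coordinate by coordinate, so it changes circuit size by a factor $O(D^3)$; see \cite{HY11}. In particular $L_\R$ and $L_\C$ agree up to a constant factor on real polynomials, although $E_\R$ and $E_\C$ do not. Over $\Q$ or a finite field, the norm forms of growing prime degree are natural candidates for a gap in the number of nonscalar multiplications. We have proved such a gap only for homogeneous circuits, because Lemma \ref{index} needs the intermediate results to be forms.

\subsection{The size of the gap}
Over an infinite field, Ben-Or's interpolation trick writes $T_n$ as a $K$-linear combination of $n+1$ products $\prod_j(x_j+c)$ with $c\in K$. So $E_K(T_n)=O(n^2)$. We do not know whether this is the true order, even for $K=\R$. Nor do we know whether $L_K(f)$ is always bounded by a polynomial in $L_{\Kb}(f)$. By Theorem \ref{main}(i), over an imperfect field such a polynomial must have degree at least $2$.

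\end{document}
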